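\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Cons}[equation]{Construction}

\newcommand{\nc}{\newcommand}
\nc{\dmo}{\DeclareMathOperator}
\dmo{\cl}{cl}\dmo{\cone}{cone}\dmo{\Coker}{Coker}\dmo{\Ext}{Ext}
\dmo{\fd}{fd}\dmo{\Hom}{Hom}\dmo{\Ind}{Ind}\dmo{\Inj}{Inj}
\dmo{\perm}{perm}\dmo{\Res}{Res}\dmo{\sing}{\mathsf{sing}}
\dmo{\thick}{thick}\dmo{\Tor}{Tor}
\nc{\Der}{\mathrm{D}}\nc{\Komp}{\mathrm{K}}\nc{\Hm}{\mathrm{H}}
\nc{\Db}{\Der_{\mathrm{b}}}\nc{\Dperm}{\Der_{\mathrm{perm}}}
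\nc{\Dsing}{\Der^{\mathrm{sing}}}\nc{\DRperf}{\Der_{R\text{-}\mathrm{perf}}}
\nc{\KIperm}{\Komp\mathrm{Inj}_{\mathrm{perm}}}
\nc{\HF}{\mathbf{H}\mathfrak{F}}\nc{\LHF}{\mathbf{LH}\mathfrak{F}}
\nc{\FP}{\mathrm{FP}_\infty}
\nc{\bbZ}{\mathbb{Z}}\nc{\bbF}{\mathbb{F}}\nc{\rmh}{\mathsf{h}}
\nc{\cA}{\mathscr{A}}\nc{\cB}{\mathscr{B}}\nc{\cE}{\mathscr{E}}
\nc{\cJ}{\mathscr{J}}\nc{\cP}{\mathscr{P}}
\nc{\fm}{\mathfrak{m}}\nc{\fn}{\mathfrak{n}}

\begin{document}

\title[Permutation modules and flat dimension]{Permutation modules and\\ the flat dimension of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a representation of type $\FP$ is built from permutation modules exactly when its cohomology complexes over finite subgroups have finite flat dimension. This holds over every ring and for every group in Kropholler's class $\LHF$. It extends a theorem of Balmer and Gallauer on finite groups over commutative noetherian rings. In their setting, we also treat arbitrary complexes of injectives and we determine the rings over which permutation modules generate all lattices.
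\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Unless we say otherwise, $G$ is any discrete group and $R$ is any associative ring.}

\medbreak

We want to recognize the $RG$-modules that can be assembled from permutation modules in finitely many steps. Write $\Db(RG)$ for the derived category of complexes that have bounded homology and a right-bounded resolution by finitely generated projectives. For $RG$ noetherian, this is the usual bounded derived category. The problem is to describe its thick subcategory
\begin{equation}\label{eq:Dperm}
\Dperm(G;R)=\thick\{\,R(G/H)\mid H\le G\text{ finite}\,\}.
\end{equation}

For $G$ finite and $R$ commutative noetherian, this was done by Balmer and Gallauer \cite[Theorem~1.4]{BG22}. They send the derived fixed points $X^{\rmh H}\in\Der(R)$ to Krause's big singularity category of~$R$. They prove that the resulting objects $\chi^H(X)=\sing(X^{\rmh H})$ vanish for all $H\le G$ precisely when $X\in\Dperm(G;R)$. For $R$ regular one gets $\Dperm(G;R)=\Db(RG)$, a fact that goes back to Rouquier and to Mathew; see \cite{BG23} and \cite[Theorem~A.4]{Mat15}.

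For infinite groups, the results we know of assume that $R$ has finite global dimension. G\'omez and Pol \cite{GP26} show that modules of type $\FP$ are retracts of modules with a finite resolution by summands of finitely generated permutation modules with finite stabilizers. They take $R$ commutative noetherian of finite global dimension and $G$ with a finite-dimensional classifying space for proper actions. Closely related generation results for stable module categories of hierarchically defined groups are due to Kendall \cite{Ken24,Ken25}.

We give a criterion that asks nothing of the ring:
\begin{center}
What has to be finite is the flat dimension of cohomology.
\end{center}
It applies to Kropholler's class $\LHF$ (Recollection~\ref{Rec:LHF}). This class contains all finite groups, all soluble groups, all linear groups, and the groups of the theorem of G\'omez and Pol.

\begin{Thm}[Theorem~\ref{Thm:main}]\label{Thm:main-intro}
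Let $R$ be any ring and let $G$ be in $\LHF$. A complex $X\in\Db(RG)$ belongs to $\Dperm(G;R)$ if and only if $X^{\rmh H}$ has finite flat dimension over~$R$ for every finite subgroup $H\le G$. For $R$ commutative noetherian, this is also equivalent to $\chi^H(X)=0$ for every finite $H\le G$. In both tests one may restrict to elementary abelian~$H$, the trivial group included.
\end{Thm}

So the group need not be finite, and the ring need not be noetherian or commutative. Even in the setting of \cite{BG22} the test becomes more elementary, as one Tor functor replaces the singularity category. For instance, a lattice $M$ lies in $\Dperm(G;R)$ exactly when $\Tor_1^R(-,M^{\rmh H})=0$ for all~$H$. Corollary~\ref{Cor:regular} spells out the resulting extension of the theorem of G\'omez and Pol.

One cannot reach infinite groups by applying \cite{BG22} to their finite subgroups, because restriction destroys finite generation. We therefore prove a statement about all left-bounded complexes (Theorem~\ref{Thm:big}). For finite groups we can drop boundedness too. Balmer and Gallauer leave open, in \cite[Remark~4.21]{BG22}, how to characterize the localizing subcategory $\KIperm(G;R)$ of $\Komp(\Inj RG)$ generated by the injective resolutions of permutation modules. Here is the answer.

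\begin{Thm}[Theorem~\ref{Thm:inj}]\label{Thm:inj-intro}
Let $G$ be finite and $R$ commutative noetherian. A complex $Y$ of injective $RG$-modules belongs to $\KIperm(G;R)$ if and only if, for every $H\le G$, the complex $Y^H\in\Komp(\Inj R)$ becomes zero in the big singularity category of~$R$.
\end{Thm}

Finally, we decide when the non-trivial subgroups contribute. For $G$ finite and $R$ commutative noetherian, the test at $H=1$ defines the subcategory $\DRperf(RG)\subseteq\Db(RG)$ of complexes that are perfect over~$R$. Mathew \cite[Questions~1 and~2]{Mat15} asks, more generally for ring spectra, whether this category has a finite set of generators, and whether permutation modules provide one. Individual counterexamples to the second question appear in \cite{Mat15} and \cite[Example~3.15]{BG22}. We settle both questions for all commutative noetherian rings.

\begin{Thm}[Theorem~\ref{Thm:sharp}]\label{Thm:sharp-intro}
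Let $G$ be finite and $R$ commutative noetherian. If $R_\fm$ is regular for every maximal ideal $\fm$ containing~$|G|$, then $\DRperf(RG)=\Dperm(G;R)$. Otherwise, no finite set of objects generates $\DRperf(RG)$ as a thick subcategory.
\end{Thm}

Section~\ref{sec:background} introduces a closure operation that stands in for the singularity category. Section~\ref{sec:perfection} shows that our conditions are necessary and Section~\ref{sec:main} that they are sufficient. Theorems~\ref{Thm:inj-intro} and~\ref{Thm:sharp-intro} occupy Sections~\ref{sec:inj} and~\ref{sec:sharp}.

\section{Recollections and closures}\label{sec:background}

\subsection*{Conventions}
We mostly keep the notation of \cite{BG22}. Modules are left modules and complexes are indexed homologically. A complex $Y$ is \emph{left-bounded} if $Y_i=0$ for $i\gg0$. Such complexes span the subcategory $\Der_-(\Lambda)$ of the derived category $\Der(\Lambda)$ of all modules over a ring~$\Lambda$.

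An unadorned $\otimes$ is taken over~$\bbZ$ and carries the diagonal group action, with $R$-modules receiving the trivial action. Elementary abelian groups are finite and may be trivial. We write $\perm(G;R)$ for the class of finite direct sums of modules $R(G/H)$ with $H$ finite.

\begin{Rec}\label{Rec:Db}
A complex is \emph{pseudo-coherent} if it is isomorphic in $\Der(\Lambda)$ to a right-bounded complex of finitely generated projectives. Those with bounded homology form an essentially small thick subcategory $\Db(\Lambda)\subseteq\Der_-(\Lambda)$. The modules in $\Db(\Lambda)$ are the modules \emph{of type $\FP$}.

For each finite group $H$, fix a resolution $P_H\to\bbZ$ by finitely generated free $\bbZ H$-modules. If $H\le G$ then $RG\otimes_{\bbZ H}P_H$ resolves $R(G/H)$. So \eqref{eq:Dperm} is indeed a subcategory of $\Db(RG)$.
\end{Rec}

\begin{Rec}\label{Rec:LHF}
Following Kropholler \cite{Kro93}, let $\HF$ be the smallest class of groups that contains the finite ones, and that contains $K$ whenever there is a finite-dimensional contractible $K$-CW complex with all cell stabilizers in $\HF$. A group is in $\LHF$ if all its finitely generated subgroups are in $\HF$.
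\end{Rec}

\begin{Rec}\label{Rec:sing}
Let $R$ be commutative noetherian and let $\Lambda=RG$ with $G$ finite, possibly trivial. Let $Q_\rho\colon\Der(\Lambda)\to\Komp(\Inj\Lambda)$ be the functor of K-injective resolution, with values in the homotopy category of injectives. We use three facts.
\begin{enumerate}[\rm(a)]
\item The category $\Komp(\Inj\Lambda)$ is compactly generated and $Q_\rho$ identifies $\Db(\Lambda)$ with its compact objects. For a module $M$ and $Y\in\Komp(\Inj\Lambda)$ we have $\Hom(Q_\rho M,Y)\cong\Hom_{\Komp(\Lambda)}(M,Y)$. See \cite[\S\,2]{Kra05}.
\item The acyclic complexes in $\Komp(\Inj R)$ form the \emph{big singularity category} $\Dsing(R)$. Its inclusion has a left adjoint $I_\lambda\colon\Komp(\Inj R)\to\Dsing(R)$, and one sets $\sing=I_\lambda Q_\rho$. See \cite[\S\S\,4--5]{Kra05}.
\item For $Z\in\Der(R)$, we have $\sing(Z)=0$ if and only if all maps from objects of $\Db(R)$ to $Z$ factor through perfect complexes. See \cite[Lemma~2.12]{BG22}.
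\end{enumerate}
\end{Rec}

\subsection*{Closures}
Over a general ring we replace the kernel of $\sing$ by the following notion. It is modelled on Kropholler's use of cohomological functors that commute with filtered colimits \cite{Kro93}.

\begin{Def}\label{Def:closure}
A \emph{bounded colimit} is a filtered colimit, in the category of chain complexes, of complexes that all vanish above one and the same degree. A homological functor $T$ from $\Der_-(\Lambda)$ to abelian groups is \emph{continuous} if it sends bounded colimits to colimits. The \emph{closure} $\cl(\cA)$ of a class $\cA\subseteq\Der_-(\Lambda)$ consists of those $Y\in\Der_-(\Lambda)$ that are killed by every continuous $T$ vanishing on $\thick(\cA)$.
\end{Def}

\begin{Rem}\label{Rem:closure}
If $T$ is continuous then so are all $T\circ\Sigma^n$. Hence $\cl(\cA)$ is a thick subcategory, closed under bounded colimits. Also, $\cB\subseteq\cl(\cA)$ implies $\cl(\cB)\subseteq\cl(\cA)$. Suppose that an exact functor $\Phi\colon\Der_-(\Lambda)\to\Der_-(\Lambda')$ is induced by a functor on complexes that takes bounded colimits to bounded colimits. Then $T\circ\Phi$ is continuous whenever $T$ is, and therefore
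\begin{equation}\label{eq:Phi}
\Phi(\cl(\cA))\subseteq\cl(\Phi(\cA)).
\end{equation}
\end{Rem}

\begin{Lem}\label{Lem:compact}
Let $\cA\subseteq\Db(\Lambda)$ and $Y\in\Der_-(\Lambda)$. If $Y\in\cl(\cA)$ then every map $W\to Y$ with $W\in\Db(\Lambda)$ factors through an object of $\thick(\cA)$. The converse holds if $\Lambda$ is left noetherian. For every~$\Lambda$ we have
\[
\cl(\cA)\cap\Db(\Lambda)=\thick(\cA).
\]
\end{Lem}

\begin{proof}
Let $\cJ=\thick(\cA)$ and consider the homological functor
\[
T=\Hom_{\Der_-(\Lambda)/\cJ}(W,-)=\varinjlim_{W'\to W}\Hom_{\Der(\Lambda)}(W',-),
\]
where $W'\to W$ runs through the maps with cone in~$\cJ$. Each $W'$ is pseudo-coherent, so we may take it right-bounded and degreewise finitely generated projective. For complexes $Y'$ vanishing above a fixed degree, each term of $\Hom_\Lambda(W',Y')$ involves a fixed finite set of the~$W'_j$. Thus $\Hom_{\Der(\Lambda)}(W',-)$ is continuous, and so is~$T$. As $T$ kills $\cJ$, it kills every $Y\in\cl(\cA)$. A map that becomes zero in the Verdier quotient factors through~$\cJ$, which gives the first claim. Applying it to identity maps gives the last one.

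If $\Lambda$ is left noetherian, a left-bounded complex $Y$ is the bounded colimit of its bounded subcomplexes $Y_\alpha$ with finitely generated terms, and these lie in $\Db(\Lambda)$. Suppose that each $Y_\alpha\to Y$ factors through~$\cJ$. If $T$ is any continuous functor killing~$\cJ$, then all maps $T(Y_\alpha)\to T(Y)$ are zero. Hence $T(Y)=0$.
\end{proof}

Together with Recollection~\ref{Rec:sing}\,(c), this yields:

\begin{Cor}\label{Cor:sing}
Let $R$ be commutative noetherian and $Z\in\Der_-(R)$. Then $Z\in\cl(R)$ if and only if $\sing(Z)=0$.\qed
\end{Cor}

For $Z\in\Der(R)$ and a right $R$-module $N$, put $\Tor^R_i(N,Z)=\Hm_i(N\otimes^{\mathsf L}_RZ)$. The \emph{flat dimension} $\fd_RZ$ is the supremum of the $i$ such that $\Tor^R_i(-,Z)\ne0$. We call it finite if it is not~$+\infty$. Note that $Z$ may then still be unbounded to the right.

\begin{Lem}\label{Lem:flat}
Let $Z\in\Der(R)$ and $n\in\bbZ$. Suppose that $\Hm_i(Z)=0$ for $i>n$ and that $\Tor^R_{n+1}(-,Z)=0$. Then $Z\in\cl(R)$.
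\end{Lem}

\begin{proof}
Take a semi-free resolution $F\to Z$. So $F$ has a well-ordered homogeneous basis in which the boundary of each element involves only earlier ones. Every basis element then lies in a subcomplex spanned by finitely many basis elements. Consequently the subcomplex $F_{<n}$ is a bounded colimit of perfect complexes, and lies in $\cl(R)$.

The complex $\cdots\to F_{n+1}\to F_n$ is a free resolution of $C=\Coker(F_{n+1}\to F_n)$. Hence $\Tor_1^R(-,C)=\Tor^R_{n+1}(-,Z)=0$ and $C$ is flat. By the Govorov--Lazard theorem, $C$ is a filtered colimit of finitely generated free modules, so $C\in\cl(R)$. Finally, $Z$ is isomorphic to $0\to C\to F_{n-1}\to\cdots$, an extension of $\Sigma^nC$ by~$F_{<n}$.
\end{proof}

\section{Cohomological perfection}\label{sec:perfection}

We now extend the notion of cohomological perfection of \cite[Definition~3.4]{BG22} to our setting, and we verify it for permutation modules.

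\begin{Rec}\label{Rec:hH}
For $H\le G$ finite, the derived fixed points of $Y\in\Der(RG)$ are given by the complex of $R$-modules
\[
Y^{\rmh H}=\Hom_{\bbZ H}(P_H,Y),\qquad (Y^{\rmh H})_i=\prod_{j\ge0}\Hom_{\bbZ H}\big((P_H)_j,Y_{i+j}\big).
\]
If $Y$ vanishes above degree $n$ then so does $Y^{\rmh H}$, and only the factors with $j\le n-i$ occur. Hence $(-)^{\rmh H}$ preserves bounded colimits and \eqref{eq:Phi} applies to it.
\end{Rec}

\begin{Def}\label{Def:perfect}
Let $H\le G$ be finite. We call $Y\in\Der_-(RG)$ \emph{$H$-cohomologically perfect} if $Y^{\rmh H}\in\cl(R)$, and \emph{cohomologically perfect} if this holds for all finite~$H$.
\end{Def}

For $R$ commutative noetherian, Corollary~\ref{Cor:sing} shows that $Y$ is $H$-cohomologically perfect exactly when $\chi^H(Y):=\sing(Y^{\rmh H})$ is zero. So our terminology agrees with that of~\cite{BG22}. The next result sharpens \cite[Proposition~3.14]{BG22}. Its proof needs no permutation resolutions, only the fact that $\bbZ$ is hereditary.

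\begin{Prop}\label{Prop:necessary}
Let $X\in\Dperm(G;R)$ and let $H\le G$ be finite. For every right $R$-module $N$ there is an isomorphism in $\Der(\bbZ)$
\[
N\otimes^{\mathsf L}_RX^{\rmh H}\xrightarrow{\ \sim\ }(N\otimes^{\mathsf L}_RX)^{\rmh H}.
\]
In particular, $\fd_RX^{\rmh H}\le\fd_RX<\infty$.
\end{Prop}

\begin{proof}
Let $L\to N$ be a free resolution. The canonical map
\[
L\otimes_R\Hom_{\bbZ H}(P_H,X)\longrightarrow\Hom_{\bbZ H}(P_H,L\otimes_RX)
\]
is a transformation of exact functors of $X\in\Der(RG)$. So we may assume that $X=R(A)$ for a $G$-set~$A$. Put $C=\bbZ(A)^{\rmh H}$. Since the terms of $P_H$ are finitely generated free, $C$ is a complex of free abelian groups, and $(\bbZ(A)\otimes N')^{\rmh H}\cong C\otimes N'$ for every abelian group~$N'$. The boundaries of $C$ are free, so $C$ is a direct sum of two-term complexes of free abelian groups. Therefore $C\otimes-$ preserves quasi-isomorphisms.

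The source of our map is now $C\otimes L$ and its target is $(\bbZ(A)\otimes L)^{\rmh H}$. The augmentation $L\to N$ induces compatible quasi-isomorphisms from both to $C\otimes N$. This proves the first claim.

For the second, $\fd_RX$ is finite because permutation modules are $R$-free, and $(-)^{\rmh H}$ does not raise the top degree of homology.
\end{proof}

\begin{Cor}\label{Cor:necessary}
All objects of $\cl(\Dperm(G;R))$ are cohomologically perfect.
\end{Cor}

\begin{proof}
By Proposition~\ref{Prop:necessary} and Lemma~\ref{Lem:flat}, the functor $(-)^{\rmh H}$ maps $\Dperm(G;R)$ into $\cl(R)$. Now use \eqref{eq:Phi}.
\end{proof}

\section{Main result}\label{sec:main}

To prove the converse of Corollary~\ref{Cor:necessary}, we rebuild a complex from its derived fixed points. For finite groups this takes finitely many steps, prescribed by a computation over~$\bbZ$. Infinite groups then require bounded colimits. We begin with a d\'evissage which, for regular rings, gives the generation result of Rouquier and Mathew.

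\begin{Lem}\label{Lem:generation}
Let $G$ be finite and $R$ left noetherian. Then $\Db(RG)$ is generated, as a thick subcategory, by the modules $\bbZ(G/H)\otimes M$, where $M$ runs through the finitely generated $R$-modules and $H$ through either one of the following collections:
\begin{enumerate}[\rm(a)]
\item the trivial subgroup and the Sylow subgroups;
\item the elementary abelian subgroups.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\cJ$ be the thick subcategory in question and let $V$ be a finitely generated $RG$-module. We must show $V\in\cJ$. Multiplication by $[G:H]$ on $V$ factors through $\Ind_H^G\Res^G_HV$. So $V$ is a summand of a sum of modules induced from Sylow subgroups, and we may assume that $G$ is a $p$-group.

Let $M$ be a finitely generated $R$-module with $pM=0$ and trivial action. We claim that $M\in\cJ$. In case~(a) take $H=G$. In case~(b) we use Carlson's theorem \cite{Car00}: the trivial module $\bbF_p$ is a summand of a finite-dimensional $\bbF_pG$-module that is filtered by modules induced from elementary abelian subgroups~$E$. The only simple $\bbF_pE$-module being trivial, $\bbF_p$ lies in the thick subcategory of $\Db(\bbF_pG)$ generated by the $\bbF_p(G/E)$. Applying $-\otimes_{\bbF_p}M$ proves the claim.

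The augmentation ideal of $\bbF_pG$ is nilpotent. So every finitely generated $RG$-module killed by a power of $p$ has a finite filtration by modules $M$ as above, and lies in~$\cJ$. This applies to the kernel and cokernel of $|G|\colon V\to V$. That map is therefore invertible in $\Db(RG)/\cJ$. It is also zero there, since it factors through $\Ind_1^G\Res^G_1V\in\cJ$. Hence $V\in\cJ$.
\end{proof}

\begin{Lem}\label{Lem:diagonal}
Let $G$ be finite. Then $\Db(\bbZ(G\times G))$ is generated by the external products $\bbZ(G/E)\boxtimes\bbZ(G/E')$ with $E,E'\le G$ elementary abelian.
\end{Lem}

\begin{proof}
For $R=\bbZ$ one only needs $M=\bbZ$ in Lemma~\ref{Lem:generation}, as every $M$ is perfect. The external product with a lattice is an exact functor. Using part~(b) in each variable, we see that the given objects generate $\bbZ(G/H)\boxtimes\bbZ(G/H)$ for every $H\le G$. Every Sylow subgroup of $G\times G$ is conjugate to some $H\times H$, and the trivial subgroup has this form too. We conclude by part~(a) for $G\times G$.
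\end{proof}

We transport this to an arbitrary ring by letting bimodules act. That idea comes from \cite[Lemma~4.10]{BG22}, where it is used for $p$-torsion objects over $p$-groups.

\begin{Lem}\label{Lem:rebuild}
Let $G$ be finite and $R$ arbitrary. Every $Y\in\Der(RG)$ belongs to
\[
\thick\{\,\bbZ(G/E')\otimes Y^{\rmh E}\mid E,E'\le G\text{ elementary abelian}\,\}.
\]
\end{Lem}

\begin{proof}
For $B\in\Db(\bbZ(G\times G))$ with projective resolution $P_B$, let $[B,Y]=\Hom_{\bbZ G}(P_B,Y)$ be the complex of maps that are linear for the first factor~$G$. The second factor acts on it through $P_B$, and $R$ acts through~$Y$. This defines an exact functor
\[
[-,Y]\colon\Db(\bbZ(G\times G))^{\mathrm{op}}\longrightarrow\Der(RG).
\]
It can be computed with any right-bounded resolution $P'\to B$ whose terms are projective over the first factor. Indeed, the comparison map $P_B\to P'$ is then a homotopy equivalence over that factor.

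Let $B=\bbZ G$ with action $(a,b)\cdot g=agb^{-1}$. Taking $P'=B$ gives $[B,Y]\cong Y$. For $B=\bbZ(G/E)\boxtimes\bbZ(G/E')$, taking $P'=(\Ind_E^GP_E)\boxtimes\bbZ(G/E')$ gives
\[
[B,Y]\cong\Hom_\bbZ(\bbZ(G/E'),Y^{\rmh E})\cong\bbZ(G/E')\otimes Y^{\rmh E}.
\]
The result now follows from Lemma~\ref{Lem:diagonal}.
\end{proof}

The passage to infinite groups is Kropholler's induction \cite{Kro93}.

\begin{Lem}\label{Lem:hierarchy}
Let $G$ be in $\LHF$. Every $Y\in\Der_-(RG)$ belongs to the closure of $\{\,\Ind_H^G\Res^G_HY\mid H\le G\text{ finite}\,\}$.
\end{Lem}

\begin{proof}
Represent $Y$ by a left-bounded complex. Call a subgroup $K\le G$ \emph{good} if $\bbZ(G/K)\otimes Y\cong\Ind_K^G\Res^G_KY$ lies in that closure. Finite subgroups are good.

Suppose that there is a finite-dimensional contractible $K$-CW complex with good cell stabilizers. Inducing its augmented chain complex to $G$ gives an exact sequence
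\[
0\to C_d\to\cdots\to C_0\to\bbZ(G/K)\to0,
\]
in which each $C_i$ is a direct sum of modules $\bbZ(G/K')$ with $K'$ good. The sequence splits over~$\bbZ$, so it stays exact after tensoring with~$Y$. Each $C_i\otimes Y$ is the bounded colimit of its finite subsums, hence lies in the closure. Thus $K$ is good. It follows that all subgroups of $G$ in $\HF$ are good.

Finally, $Y$ is the bounded colimit of the $\bbZ(G/K)\otimes Y$ over the finitely generated subgroups $K\le G$.
\end{proof}

\begin{Thm}\label{Thm:big}
Let $R$ be any ring, let $G$ be in $\LHF$ and let $Y\in\Der_-(RG)$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $Y\in\cl(\Dperm(G;R))$.
\item $Y$ is cohomologically perfect.
\item $Y$ is $E$-cohomologically perfect for every elementary abelian $E\le G$.
\end{enumerate}
\end{Thm}

\begin{proof}
Corollary~\ref{Cor:necessary} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume~(iii). For $E,E'\le G$ elementary abelian, \eqref{eq:Phi} applied to $\bbZ(G/E')\otimes-$ gives
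\[
\bbZ(G/E')\otimes Y^{\rmh E}\in\cl(R(G/E'))\subseteq\cl(\Dperm(G;R)).
\]
Let $H\le G$ be finite. Apply Lemma~\ref{Lem:rebuild} to $\Res^G_HY$ and induce up to~$G$. This puts $\Ind_H^G\Res^G_HY$ in the thick subcategory generated by the above objects, hence in $\cl(\Dperm(G;R))$. Lemma~\ref{Lem:hierarchy} now gives~(i).
\end{proof}

Before stating the main result, we convert membership in $\Dperm(G;R)$ into actual resolutions. The argument is that of \cite{BB20} and \cite[\S\,2]{BG23}; we check that it works in our generality.

\begin{Lem}\label{Lem:resolutions}
If $X\in\Dperm(G;R)$ then $X\oplus\Sigma X$ is isomorphic in $\Der(RG)$ to a bounded complex with terms in $\perm(G;R)$. If moreover $X=M$ is a module, and $\Omega M$ is the kernel of a surjection $F\to M$ with $F$ finitely generated free, then $M\oplus\Omega M$ has a finite resolution by modules in $\perm(G;R)$.
\end{Lem}

\begin{proof}
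Call a bounded complex with terms in $\perm(G;R)$ \emph{$m$-free} if it is free in degrees $\le m$. Let $\cP\subseteq\Der(RG)$ consist of the objects that are isomorphic to an $m$-free complex for every~$m$. It is closed under shifts.

Let $f\colon X'\to X''$ be a map in $\cP$ and fix~$m$. Represent $X''$ by an $m$-free complex $Q$, vanishing above some degree $m'\ge m$. Represent $X'$ by an $(m'+1)$-free complex~$P$. Neither $P/P_{\le m'+1}$ nor its desuspension has non-zero maps to $Q$, in the homotopy category or in the derived category. So in both categories $\Hom(P,Q)\cong\Hom(P_{\le m'+1},Q)$. As $P_{\le m'+1}$ is a bounded complex of free modules, $f$ is represented by a chain map $P\to Q$. Its cone is $m$-free. Hence $\cP$ is triangulated.

For $H$ finite, \cite[Theorem~4.3]{BG23} shows that $\bbZ\oplus\Sigma\bbZ$ is isomorphic in $\Db(\bbZ H)$ to an $m$-free complex for every~$m$; see also the footnote to \cite[Recollection~2.3]{BG22}. Applying $R\otimes^{\mathsf L}-$ and inducing to $G$, we get $R(G/H)\oplus\Sigma R(G/H)\in\cP$. So for every $X\in\Dperm(G;R)$ there is an $X'$ with $X\oplus X'\in\cP$. The cone of the endomorphism $0\oplus1$ of that object is $X\oplus\Sigma X$, which therefore lies in~$\cP$.

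For $X=M$, the cone of $F\to M\oplus\Sigma M$ is $\Sigma(\Omega M\oplus M)$. So $M\oplus\Omega M$ is isomorphic to a $0$-free complex~$Q$. Since $Q$ is exact in negative degrees, its module of $0$-cycles $Z_0$ is finitely generated and stably free, say with $Z_0\oplus L$ and $L$ finitely generated free. Then $\cdots\to Q_2\to Q_1\oplus L\to Z_0\oplus L$ is the required resolution.
\end{proof}

\begin{Thm}\label{Thm:main}
Let $R$ be any ring, let $G$ be in $\LHF$ and let $X\in\Db(RG)$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X\in\Dperm(G;R)$.
\item $X\oplus\Sigma X$ is isomorphic to a bounded complex with terms in $\perm(G;R)$.
\item $\fd_RX^{\rmh H}<\infty$ for every finite $H\le G$.
\item For every elementary abelian $E\le G$ there is an integer $n$ such that $\Hm_i(X)=0$ for $i>n$ and $\Tor^R_{n+1}(-,X^{\rmh E})=0$.
\item $X$ is $E$-cohomologically perfect for every elementary abelian $E\le G$.
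\item $X$ is cohomologically perfect.
\end{enumerate}
In that case $\fd_RX^{\rmh H}\le\fd_RX$ for every finite $H\le G$.
\end{Thm}

\begin{proof}
Lemma~\ref{Lem:resolutions} gives (i)$\Rightarrow$(ii) and the converse is clear. Proposition~\ref{Prop:necessary} gives (i)$\Rightarrow$(iii) as well as the final inequality. For (iii)$\Rightarrow$(iv), take $n$ large. Lemma~\ref{Lem:flat} and Recollection~\ref{Rec:hH} give (iv)$\Rightarrow$(v). By Theorem~\ref{Thm:big}, each of (v) and (vi) is equivalent to $X\in\cl(\Dperm(G;R))$. This implies (i) by Lemma~\ref{Lem:compact}.
\end{proof}

\begin{Rem}
Theorem~\ref{Thm:main-intro} is the combination of Theorem~\ref{Thm:main} and Corollary~\ref{Cor:sing}. For an $R$-flat module $M$ of type $\FP$, the final inequality allows us to take $n=0$ in~(iv). So $M\oplus\Omega M$ has a finite resolution by modules in $\perm(G;R)$ if and only if $\Tor^R_1(-,M^{\rmh E})=0$ for all elementary abelian $E\le G$.
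\end{Rem}

\begin{Cor}\label{Cor:regular}
Let $G$ be in $\LHF$. Suppose that $R$ has finite weak global dimension, or that $R$ is left noetherian and all its finitely generated modules have finite projective dimension. Then $\Dperm(G;R)=\Db(RG)$. For every $RG$-module $M$ of type $\FP$, the module $M\oplus\Omega M$ has a finite resolution by modules in $\perm(G;R)$.
\end{Cor}

\begin{proof}
In the first case every left-bounded complex has finite flat dimension. In the second, $\cl(R)=\Der_-(R)$ by Lemma~\ref{Lem:compact}. Apply Theorem~\ref{Thm:main} and Lemma~\ref{Lem:resolutions}.
\end{proof}

\begin{Rem}
For $G$ torsion-free and $M=R=\bbZ$, the corollary reduces to Kropholler's theorem that torsion-free groups of type $\FP$ in $\LHF$ have finite cohomological dimension \cite{Kro93}. Thompson's group $F$ is torsion-free, of type $\FP$ and of infinite cohomological dimension \cite{BrG84}. So Theorem~\ref{Thm:main} does need some hypothesis on the group.
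\end{Rem}

\section{Complexes of injectives}\label{sec:inj}

\emph{From now on, $G$ is finite and $R$ is commutative noetherian.}

\medbreak

Let $\KIperm(G;R)$ be the localizing subcategory of $\Komp(\Inj RG)$ generated by the $Q_\rho R(G/H)$. The obstacle noted in \cite[Remark~4.21]{BG22} is that $\chi^H$ does not preserve coproducts. We avoid it by never passing through the derived category.

\begin{Cons}\label{Cons:hat}
Let $H\le G$. On modules, $(-)^H$ is right adjoint to the exact functor $\bbZ(G/H)\otimes-$, so it preserves injectives. It also preserves direct sums. Applying it degreewise, as in \cite[Construction~4.1]{BG22}, we obtain a coproduct-preserving exact functor
\[
\hat\chi^H\colon\Komp(\Inj RG)\xrightarrow{(-)^H}\Komp(\Inj R)\xrightarrow{\ I_\lambda\ }\Dsing(R).
\]
For $X\in\Db(RG)$, the complex $(Q_\rho X)^H$ is a left-bounded complex of injectives representing $X^{\rmh H}$. Hence $\hat\chi^H(Q_\rho X)\cong\chi^H(X)$. By Recollection~\ref{Rec:sing}\,(a) and adjunction, every $R$-module $M$ and every $Y\in\Komp(\Inj RG)$ satisfy
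\begin{equation}\label{eq:adjunction}
\Hom\big(Q_\rho(\bbZ(G/H)\otimes M),\Sigma^nY\big)\cong\Hom_{\Komp(R)}(M,\Sigma^nY^H).
\end{equation}
\end{Cons}

\begin{Thm}\label{Thm:inj}
For $Y\in\Komp(\Inj RG)$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $Y\in\KIperm(G;R)$.
\item $\hat\chi^H(Y)=0$ for every $H\le G$.
\item $\hat\chi^E(Y)=0$ for every elementary abelian $E\le G$.
\end{enumerate}
\end{Thm}

\begin{proof}
The kernel of $\hat\chi^H$ is localizing. It contains the generators of $\KIperm(G;R)$ by Corollaries~\ref{Cor:necessary} and~\ref{Cor:sing}. So (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

Assume (iii). Since $\KIperm(G;R)$ is generated by a set of compact objects, there is an exact triangle $Y'\to Y\to Y''\to\Sigma Y'$ with $Y'$ in that subcategory and $Y''$ right orthogonal to it. Let $E$ be elementary abelian. As $\hat\chi^E$ kills $Y$ and $Y'$, it kills~$Y''$. By \eqref{eq:adjunction} with $M=R$, the complex $(Y'')^E$ is acyclic. Therefore
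\[
(Y'')^E\cong I_\lambda\big((Y'')^E\big)=\hat\chi^E(Y'')=0
\]
in $\Komp(\Inj R)$. Using \eqref{eq:adjunction} again, $Y''$ is right orthogonal to all shifts of all the objects $Q_\rho(\bbZ(G/E)\otimes M)$. By Lemma~\ref{Lem:generation}\,(b), it is right orthogonal to every compact object. Thus $Y''=0$ and $Y\cong Y'$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We show that any singularity of $R$ over a prime dividing $|G|$ produces many $R$-perfect complexes outside $\Dperm(G;R)$. We tell them apart by two commuting operators, in the manner of support varieties over complete intersections \cite{Avr89}, although our ring need not be one.

Let $(S,\fn,k)$ be a commutative noetherian local ring that is not regular, with $k$ of characteristic $p>0$. Let $C=\langle t\rangle$ be cyclic of order~$p$. Let $K$ be the Koszul complex on a minimal generating set of~$\fn$, and let $Z_1\subseteq K_1$ be its module of $1$-cycles. Minimality gives $Z_1\subseteq\fn K_1$. Since $S$ is not regular, we can fix $z\in Z_1$ that is not a boundary. We have $z^2=0$ in the exterior algebra~$K$.

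\begin{Cons}\label{Cons:Tate}
Following Tate \cite{Tat57}, we adjoin a variable to kill~$z$. Let $U=\bigoplus_{j\ge0}Kb_j$, with $b_j$ in degree~$2j$, with $b_{-1}=0$ and with
\[
d(ab_j)=(da)b_j+za\,b_{j-1}.
\]
Let $\epsilon\colon U\to k$ be the augmentation and let $\tau\colon U\to\Sigma^2U$ be the chain map $ab_j\mapsto ab_{j-1}$.
\end{Cons}

\begin{Lem}\label{Lem:theta}
There is a map $\theta\colon k\to\Sigma^2k$ in $\Der(S)$ with $\theta\circ\epsilon=\Sigma^2\epsilon\circ\tau$.
\end{Lem}

\begin{proof}
We first check that $d\colon U_2=K_2\oplus Sb_1\to Z_1$ is injective modulo~$\fn$. Suppose that $dy+cz\in\fn Z_1$. Since $\fn$ kills $\Hm_1(K)$, the cycle $cz$ is a boundary, so $c\in\fn$. Then $dy\in\fn Z_1\subseteq\fn^2K_1$. The chosen generators of $\fn$ are linearly independent modulo~$\fn^2$, so $y\in\fn K_2$.

We can therefore choose a minimal free resolution $F\to k$ that agrees with $U$ in degrees $\le1$ and has $U_2$ as a direct summand of~$F_2$, compatibly with the differentials. These inclusions extend to a chain map $U\to F$ over~$k$. Extend the linear form $\epsilon\tau\colon U_2\to k$ to~$F_2$. By minimality of $F$ this is a cocycle, and its class is the desired~$\theta$.
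\end{proof}

\begin{Rec}\label{Rec:Eisenbud}
Let $F$ be a complex of free modules over $SC=S[t]/(t^p-1)$. Lift its differential to maps $\tilde d$ of free $S[t]$-modules and write $\tilde d^2=(t^p-1)\tilde\zeta$. By Eisenbud \cite[\S\,1]{Eis80}, the reduction $\zeta\colon F\to\Sigma^2F$ of $\tilde\zeta$ is a chain map. Up to homotopy, it is independent of the lift and natural in~$F$. For $X\in\Db(SC)$ put
\[
\cE(X)=\Ext^*_{SC}(X,k).
\]
On this space, precomposition with $\zeta$ commutes with postcomposition with the inflation of~$\theta$. So $\cE(X)$ is a graded module over the polynomial ring $k[\theta,\zeta]$, naturally in~$X$. By the long exact sequences, for each homogeneous $f\in k[\theta,\zeta]$ the subcategory
\[
\cJ_f=\{\,X\in\Db(SC)\mid f^n\cdot\cE(X)=0\text{ for some }n\,\}
\]
is thick.
\end{Rec}

\begin{Lem}\label{Lem:annihilator}
If $X\in\Db(SC)$ is perfect over $S$, then $X\in\cJ_f$ for some homogeneous $f\ne0$.
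\end{Lem}

\begin{proof}
Resolve $X$ by finitely generated free $SC$-modules. A sufficiently high syzygy $L$ is free over~$S$. Let $g$ be the automorphism by which $t$ acts on~$L$. The endomorphisms $t-g$ and $\sum_{i=0}^{p-1}t^ig^{p-1-i}$ of $S[t]\otimes_SL$ commute, their product is $t^p-1$, and the first has cokernel~$L$. Modulo the non-zero-divisor $t^p-1$, they form a $2$-periodic free resolution of~$L$, on which $\zeta$ is the periodicity map. So $\zeta$ is bijective on $\cE(X)$ in large degrees.

It follows that $\cE(X)$ is finitely generated over $k[\zeta]$ and that its graded pieces have bounded dimension. Those of $k[\theta,\zeta]$ do not, so each homogeneous generator of $\cE(X)$ is killed by a non-zero homogeneous polynomial. Let $f$ be the product of these polynomials.
\end{proof}

\begin{Cons}\label{Cons:X}
Let $P$ be the periodic resolution of $\bbZ$ over $\bbZ C$. Thus $P_j=\bbZ C\,e_j$ for $j\ge0$, with
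\[
de_{2j+1}=(t-1)e_{2j},\qquad de_{2j}=(1+t+\cdots+t^{p-1})e_{2j-1},
\]
where $e_j=0$ for $j<0$. Define $\sigma(e_j)=e_{j-2}$. Let $\lambda$ be an endomorphism of a non-zero finitely generated free $S$-module~$V$. We set $X_\lambda=K\otimes_SV\otimes P$, with differential
\[
d(a\otimes v\otimes y)=da\otimes v\otimes y+(-1)^{|a|}a\otimes v\otimes dy+za\otimes\lambda v\otimes\sigma y.
\]
The three summands square to zero and anticommute pairwise. So $X_\lambda$ is a right-bounded complex of finitely generated free $SC$-modules. The same formula over $S[t]$ gives a lift with $\tilde d^2=(t^p-1)\sigma$. Hence $\zeta=\sigma$ on~$X_\lambda$.
\end{Cons}

\begin{Lem}\label{Lem:X}
Each $X_\lambda$ is perfect over $S$ and its total homology has finite length. For every homogeneous $f\ne0$ there is a $\lambda$ with $X_\lambda\notin\cJ_f$.
\end{Lem}

\begin{proof}
Consider the subcomplexes $K(i)=(\cdots\to K_{i+1}\to Z_i\to0)$ of~$K$, where $Z_i$ denotes the $i$-cycles. They satisfy $zK(i)\subseteq K(i+1)$. So the $K(i)\otimes_SV\otimes P$ form a finite filtration of $X_\lambda$, with quotients quasi-isomorphic to $\Sigma^i\Hm_i(K)\otimes_SV$. These have finite length. On $k\otimes_SX_\lambda$ only the middle summand of $d$ survives, because $z\in\fn K_1$. Hence $k\otimes_SX_\lambda$ has bounded homology and $X_\lambda$ is perfect over~$S$.

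Let $C$ act trivially on~$U$. For $w\in\Hom_S(V,S)$, define an $SC$-linear map $\phi_w\colon X_\lambda\to U$ by
\[
\phi_w(a\otimes v\otimes e_{2j})=w(\lambda^jv)\,ab_j,\qquad\phi_w(a\otimes v\otimes e_{2j+1})=0.
\]
Comparing the two differentials shows that $\phi_w$ is a chain map, and we have $\tau\phi_w=\phi_{w\lambda}\sigma$. The class of $\epsilon\phi_w$ in $\cE(X_\lambda)$ depends linearly on the reduction $\bar w$ of $w$ modulo~$\fn$; call it~$[\bar w]$. Lemma~\ref{Lem:theta} gives $\theta\cdot[\bar w]=\zeta\cdot[\bar w\bar\lambda]$. If $f$ has polynomial degree $m$, we deduce that
\[
f^n\cdot[\bar w]=\zeta^{mn}\cdot[\bar w\,f(\bar\lambda,1)^n].
\]
The complex $\Hom_{SC}(X_\lambda,k)$ has zero differential, since $k$ has characteristic~$p$. The cocycle $\epsilon\phi_w\sigma^j$ takes the value $\bar w(v)$ on $1\otimes v\otimes e_{2j}$. So $\zeta^j\cdot[\bar w]\ne0$ whenever $\bar w\ne0$. Consequently $X_\lambda\notin\cJ_f$ as soon as $f(\bar\lambda,1)$ is invertible. To arrange this, let $\lambda$ lift the companion matrix of a monic irreducible polynomial in $k[x]$ that does not divide $f(x,1)\ne0$.
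\end{proof}

\begin{Thm}\label{Thm:sharp}
Let $G$ be finite and $R$ commutative noetherian. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $R_\fm$ is regular for every maximal ideal $\fm$ containing $|G|$.
\item $\DRperf(RG)=\Dperm(G;R)$.
\item $\DRperf(RG)$ is generated by finitely many objects, as a thick subcategory.
\end{enumerate}
\end{Thm}

\begin{proof}
We use twice that an object of $\Db(R)$ is perfect if its localizations at all maximal ideals are.

Assume (i). Let $X\in\DRperf(RG)$ and $H\le G$, and put $Z=X^{\rmh H}$. Write $Z$ as a bounded colimit of subcomplexes $Z_\alpha\in\Db(R)$. The cone of multiplication by $|H|$ on $Z_\alpha$ vanishes at the maximal ideals that do not contain~$|G|$, so it is perfect by~(i). Let $T$ be a continuous homological functor that kills perfect complexes. Then $|H|$ acts invertibly on each $T(Z_\alpha)$, hence on $T(Z)$. On the other hand, multiplication by $|H|$ on $Z$ factors through the perfect complex $(\Ind_1^H\Res^G_1X)^{\rmh H}\cong\Res^G_1X$. So $T(Z)=0$. Thus $X$ is cohomologically perfect, and Theorem~\ref{Thm:main} gives~(ii).

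Clearly (ii) implies (iii). Assume (iii), so that $\DRperf(RG)=\thick(X)$ for a single~$X$. Suppose that $S=R_\fm$ is not regular for some maximal ideal $\fm$ containing~$|G|$. Its residue characteristic $p$ divides~$|G|$, so $G$ has a subgroup $C$ of order~$p$. By Lemma~\ref{Lem:annihilator}, we have $\Res^G_CX_\fm\in\cJ_f$ for some $f\ne0$. Therefore $\Res^G_CY_\fm\in\cJ_f$ for every $Y\in\DRperf(RG)$.

Choose $X_\lambda\notin\cJ_f$ as in Lemma~\ref{Lem:X} and view it as a complex of $RC$-modules. Its homology has finite length and is supported at~$\fm$, and its localization at $\fm$ is $X_\lambda$ itself. So it lies in $\DRperf(RC)$, and $Y=\Ind_C^GX_\lambda$ lies in $\DRperf(RG)$. But $X_\lambda$ is a summand of $\Res^G_CY_\fm\in\cJ_f$, a contradiction.
\end{proof}

The same complexes show that the test subgroups in Theorem~\ref{Thm:main} cannot be made smaller. In particular, cyclic subgroups do not suffice in general.

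\begin{Cor}\label{Cor:subgroups}
Suppose that $R$ is not regular at some maximal ideal of residue characteristic~$p$, and let $E\le G$ be a non-trivial elementary abelian $p$-subgroup. Then there is an $X\in\DRperf(RG)$ with $\chi^E(X)\ne0$, such that $\chi^H(X)=0$ for every $H\le G$ that contains no conjugate of~$E$.
\end{Cor}

\begin{proof}
Fix a maximal subgroup $N<E$ and put $C=E/N$. By Lemmas~\ref{Lem:annihilator} and~\ref{Lem:X}, applied as above to the generator $R\oplus RC$ of $\Dperm(C;R)$, some $X_\lambda$ is $R$-perfect and not in $\Dperm(C;R)$. So $\chi^C(X_\lambda)\ne0$ by Theorem~\ref{Thm:main}. Since $p$ acts nilpotently on~$X_\lambda$, the complex $W=\cone(p\colon X_\lambda\to X_\lambda)$ also has $\chi^C(W)\ne0$.

Let $t_1,\dots,t_r$ be a basis of~$E$, let $q=p^r$ and let $\alpha_1,\dots,\alpha_r$ be a basis of $\bbF_q$ over~$\bbF_p$. Put $u=\sum\alpha_i(t_i-1)$ and $L=\bbF_qE/(u)$. This algebra has dimension $p^{r-1}$ over~$\bbF_q$. Let $N'<E$ be any maximal subgroup. In the cotangent space $\bbF_q\otimes E$ of $\bbF_qE$, the class of $u$ lies outside $\bbF_q\otimes N'$. So $\bbF_qN'\to L$ is surjective, hence bijective. In particular $L^N\cong\bbF_q$, with trivial action of~$C$.

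Choose an exact sequence $0\to L_1\to L_0\to L\to0$ with $L_0$ finitely generated free over $\bbZ E$. Over each proper subgroup of $E$, the module $L$ has projective dimension one, so $L_1$ is projective. Put $Y=L_\bullet\otimes X_\lambda$, where $X_\lambda$ is inflated to~$E$. Then $Y$ is perfect over $RE'$ for every proper subgroup $E'<E$. Moreover, $L_\bullet^N$ is a resolution of $L^N$ by lattices, and in $\Der(RC)$ we have
\[
Y^{\rmh N}\cong L_\bullet^N\otimes X_\lambda\cong W^{\oplus r}.
\]
As $Y^{\rmh E}\cong(Y^{\rmh N})^{\rmh C}$, we get $\chi^E(Y)\ne0$.

Let $X=\Ind_E^GY$. Since $Y$ is a summand of $\Res^G_EX$, we have $\chi^E(X)\ne0$. If $H$ contains no conjugate of~$E$, the Mackey formula shows that $\Res^G_HX$ is perfect over~$RH$, whence $\chi^H(X)=0$.
\end{proof}

\end{document}
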